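\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\OK}{{\mathfrak O_K}}
\newcommand{\OL}{{\mathfrak O_L}}
\newcommand{\ALK}{{\mathfrak A_{L/K}}}
\newcommand{\gP}{\mathfrak P}
\newcommand{\scrS}{{\mathcal S}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\tE}{\widetilde E}
\newcommand{\hE}{\widehat E}

\begin{document}

\title[Galois Module Structure]{Integral Galois Module Structure for Elementary Abelian Extensions with or without a Galois Scaffold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K=k((t))$, with $k$ perfect of characteristic $p\geq 5$. We determine all totally ramified elementary abelian $p$-extensions $L/K$, of any degree $p^n$, whose valuation ring is free over its associated order. Byott and Elder did this for extensions with a Galois scaffold. We show that freeness forces a scaffold to exist, with exactly two kinds of exception. One is an explicit family whose largest ramification number is congruent modulo $p^n$ to $p^e-1$, with $n/2\leq e<n$. The other occurs only in degree $25$.
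\end{abstract}

\maketitle

\section{Introduction}

Fix a perfect field $k$ of characteristic $p$ and put $K=k((t))$. Throughout, $L/K$ is a totally ramified Galois extension whose group $G$ is elementary abelian of order $q=p^n>1$. We denote by $v$ the normalized valuation of $L$, by $\OL$ its valuation ring, and by $\gP_L$ the maximal ideal. Let $b$ be the largest lower ramification number of $L/K$, and let $r$ be its least positive residue modulo $q$. We ask when $\OL$ is free over its associated order
$$ \ALK=\{\alpha\in K[G] \mid \alpha\OL\subseteq\OL\}. $$

For $n=1$ the answer is due to Aiba \cite{A} and to de Smit and Thomas \cite{dST}. For larger $n$, Byott and Elder \cite{BE} treated the near one-dimensional extensions of \cite{E}, using the Galois scaffolds that these possess. Their criterion is the one found by Miyata \cite{M} for certain Kummer extensions in characteristic zero, in the form given to it by Byott \cite{By}.

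To state it, write $a_{(s)}$ for the coefficient of $p^s$ in the base-$p$ expansion of $a\geq 0$. Call $a$ and $a'$ {\em carry-free} if $a_{(s)}+a'_{(s)}<p$ for all $s$.

\begin{defn}
For $N\in\Z$, define $a(N)$ by
$$ r\,(a(N)+1)\equiv N \pmod q,\qquad 0\leq a(N)<q. $$
We write $r\in\scrS(q)$ if there are no $N,N'\geq0$ with $N+N'<r$ for which $a(N)$ and $a(N')$ are carry-free.
\end{defn}

This agrees with the definition in \cite{By,BE}, since the digits of $a(N)$ are complementary to those of $-N/r \bmod q$, and $N=0$ imposes no condition. By \cite[Theorem 1.1]{BE}, a near one-dimensional extension has $\OL$ free over $\ALK$ exactly when $r\in\scrS(q)$. Byott, Childs and Elder \cite{BCE} extended this to all ideals in any extension with a sufficiently precise scaffold.

Most extensions have no scaffold, and the aim of this paper is to remove that hypothesis. One further invariant is needed.

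\begin{defn}
Let $W=\{x\in L\mid \sigma x-x\in K \mbox{ for all }\sigma\in G\}$, and let $G_b$ be the last nontrivial ramification group. The {\em scaffold defect} of $L/K$ is
$$ \delta=\min\{v(\sigma x-x)-v(x)-b \mid \sigma\in G_b,\ 0\neq x\in W\}. $$
\end{defn}

The space $W$ is spanned over $K$ by $1$ and $n$ Artin--Schreier generators of $L$. We have $\delta\geq0$, with equality precisely when $L/K$ has a Galois scaffold (see \S\ref{sec-end}). Our main result is the following.

\begin{theorem}\label{main}
Let $p\geq5$, and let $L/K$ be any totally ramified elementary abelian extension of degree $q=p^n$. Then $\OL$ is free over $\ALK$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $\delta=0$ and $r\in\scrS(q)$;
\item[(ii)] $\delta=1$ and $r=p^e-1$, where $n/2\leq e<n$;
\item[(iii)] $\delta=3$, $r=2$ and $q=25$.
\end{itemize}
\end{theorem}

Case (i) contains the theorem of Byott and Elder. The new content is the determination of all free cases with $\delta>0$.

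\begin{corollary}\label{cor-nec}
For every prime $p$, if $\OL$ is free over $\ALK$ then $r\in\scrS(q)$. If $p\geq5$ and the pair $(q,r)$ occurs in neither {\rm (ii)} nor {\rm (iii)}, then $\OL$ is free over $\ALK$ if and only if $r\in\scrS(q)$ and $L/K$ has a Galois scaffold.
\end{corollary}

Both kinds of exception occur.

\begin{corollary}\label{cor-ex}
Let $p\geq 5$ and $\F_q\subseteq k$. Suppose that $L=K(x)$, where
$$ x^q-x=t^{-p^e}+t^{1-p^e}\quad\mbox{with } n/2\leq e<n, $$
or where $q=25$ and $x^{25}-x=t^{-5}+t^{-2}$. Then $\OL$ is free over $\ALK$, although $L/K$ has no Galois scaffold.
\end{corollary}

We do not obtain a classification for $p=2$ or $p=3$.

\subsection{Bondarko's results on semistable extensions}
The closest earlier work without a scaffold hypothesis is that of Bondarko. In \cite{B00} he settled the freeness question for abelian totally ramified $p$-extensions whose different is generated by an element of the base field. In our setting this is the case $r=q-1$. In \cite{B02} he introduced semistable extensions, whose relation to Galois scaffolds was worked out by Keating \cite{K}. In \cite{B07} he proved, under additional hypotheses, that an abelian totally ramified $p$-extension with an ideal free over its associated order is semistable, and he showed by example that some hypotheses are needed. Freeness without semistability is therefore a known phenomenon. Theorem \ref{main} gives its exact extent for valuation rings of elementary abelian extensions in characteristic $p\geq5$. For calculations in degree $p^2$ in the absence of a scaffold, see \cite{BE2,BLP}.

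\section{Proof of the Theorem and its Corollaries}

We assume $p\geq5$, although \S\ref{sec-order} and \S\ref{sec-lead} are valid for all $p$. We first express freeness as the closure of $\OL$ under a convolution product. Taking leading terms at the smallest field in a tower where the scaffold fails gives a combinatorial condition, which is analyzed in \S\S\ref{sec-runs}--\ref{sec-high}. In \S\ref{sec-up} we follow the surviving family up the rest of the tower.

\subsection{Artin--Schreier generators}
Choose a tower
$$L=L_0\supset L_1\supset\dots\supset L_n=K$$
with steps of degree $p$ that refines the ramification filtration. Let $\sigma_s$ generate $\Gal(L_s/L_{s+1})$. We arrange that $\sigma_0$ attains the minimum defining $\delta$. The ramification number $b_s$ of $L_s/L_{s+1}$ is prime to $p$, and $b_0=b$. The Hasse--Arf theorem \cite[V, \S7]{S} gives
$$ p^sb_s\equiv p^sr\pmod q. $$

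Put $W_s=W\cap L_s$, a $K$-space of dimension $n-s+1$. Among the $x_s\in W_s$ with $(\sigma_s-1)x_s=1$, choose one of maximal valuation. By Artin--Schreier theory we can write
$$ x_s=Z_s+F_s,\qquad v(Z_s)=-p^sb_s,\qquad F_s\in L_{s+1}. $$
Define $\delta_s\geq0$ by $v(x_s)=-p^s(b_s+\delta_s)$. Then $\delta_0=\delta$ and $\delta_{n-1}=0$. If $\delta_s=0$ we take $F_s=0$. Otherwise $v(F_s)=v(x_s)$, and this is divisible by $p^{s+1}$. By maximality, the valuations of $1,x_0,\dots,x_{n-1}$ are distinct modulo $q$.

\begin{lemma}\label{tower}
Let $0\leq s\leq n-2$.
\begin{itemize}
\item[(i)] Modulo $q$, the number $pv(x_s)$ is congruent to $0$ or to some $v(x_i)$ with $i>s$.
\item[(ii)] If $\delta_s\leq1$ then $\delta_{s+1}\leq\delta_s$.
\item[(iii)] If $\delta_{s+1}=1$ and $pv(x_s)\equiv v(x_{s+1})\pmod q$, then $\delta_s=1$.
\end{itemize}
\end{lemma}
\begin{proof}
The element $y=x_s^p-x_s$ lies in $W_{s+1}$, which gives (i). Let $v'$ be the normalized valuation of $L_{s+1}$, so that $v'(y)=-b_s-\delta_s$. If $\delta_s=0$ this is prime to $p$. Then $\sigma_{s+1}-1$ raises it by exactly $b_{s+1}$, and so $\delta_{s+1}=0$.

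If $\delta_s>0$ then $p\mid v'(y)$. Expand $y=\varpi^{v'(y)}(\alpha_0+\alpha_1\varpi+\cdots)$ in a uniformizer $\varpi$ of $L_{s+1}$. Reducing $y$ modulo elements $z^p-z$, we see that $\delta_s=1$ if and only if $\alpha_1\neq0$. This holds if and only if
$$ v'((\sigma_{s+1}-1)y)=v'(y)+b_{s+1}+1. $$
Hence (ii) holds. In (iii) we have $\delta_s>0$ by (ii), and $y\in\lambda x_{s+1}+W_{s+2}$ with $\lambda\in K$ and $v(y)=v(\lambda x_{s+1})$. So the displayed equality holds.
\end{proof}

From now on we allow ourselves to multiply any triple $x_s,Z_s,F_s$ by an element of $K^\times$.

\subsection{Associated order}\label{sec-order}
For $0\leq c<q$ put $x^c=\prod x_s^{c_{(s)}}$ and $Z^c=\prod Z_s^{c_{(s)}}$. Order the monomials $x^c$ lexicographically, comparing exponents of $x_0$ first. Then $Z^c-x^c$ is a $K$-linear combination of smaller monomials.

Given $N\in\Z$, let $c=c(N)=q-1-a(N)$. Then $v(Z^c)\equiv-rc\equiv N\pmod q$. Choose $g$ with $v(t^gZ^c)=N$, and set
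$$ z_N=t^gZ^c,\qquad E_N=t^gx^c. $$
The elements $z_0,\dots,z_{q-1}$ form an $\OK$-basis of $\OL$. Every element of $L$ has a unique expansion $\sum_{N\gg-\infty}\lambda_NE_N$ with $\lambda_N\in k$, whose nonzero summands we call its {\em terms}.

As in the introduction to \cite{BCE}, we view $K[G]$ as acting by partial derivatives. Let $\partial_s$ be the $K$-linear operator that acts on the monomials $x^c$ as $\partial/\partial x_s$. It is in fact $L_{s+1}$-linear. Each $\sigma\in G$ translates the $x_s$ by elements of $K$, so by Taylor's formula it is a polynomial in the $\partial_s$. Comparing dimensions,
$$ K[G]=K[\partial_0,\dots,\partial_{n-1}],\qquad \partial_s^p=0. $$
Put $\gamma_a=\prod_s(-\partial_s)^{a_{(s)}}/a_{(s)}!$ for $0\leq a<q$. Then $\gamma_ax^{q-1}=x^{q-1-a}$, so $E_r$ generates $L$ freely over $K[G]$. Define a $K$-bilinear product on $L$ by $(\alpha E_r)*(\beta E_r)=\alpha\beta E_r$. Explicitly,
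\begin{equation}\label{conv}
E_N*E_{N'}=\binom{a(N)+a(N')}{a(N)}E_{N+N'-r}.
\end{equation}
The coefficient is nonzero exactly when $a(N)$ and $a(N')$ are carry-free.

Let $\chi(y)\in K$ be the coefficient of $E_r$ when $y$ is written in the $K$-basis $E_0,\dots,E_{q-1}$. Then $\chi(z_r)=1$ and $\chi(\OL)=\OK$.

\begin{lemma}\label{crit}
Let $\rho\in\OL$ with $\chi(\rho)=1$. The following are equivalent: $\OL$ is free over $\ALK$; $\OL=\ALK\rho$; and $\OL*\OL\subseteq\rho*\OL$.
\end{lemma}
\begin{proof}
Let $\varepsilon$ be the augmentation of $K[G]$, so that $\chi(\alpha y)=\varepsilon(\alpha)\chi(y)$ and $\varepsilon(\ALK)=\OK$. Suppose $\OL=\ALK\theta$, and write $\rho=\alpha\theta$ with $\alpha\in\ALK$. Then $\varepsilon(\alpha)$ is a unit. As $\alpha-\varepsilon(\alpha)$ is nilpotent, $\alpha$ is a unit of $\ALK$. This gives the first equivalence. For the second, any $y\in\OL$ is $\alpha\rho$ for a unique $\alpha\in K[G]$, and $y*\OL=\rho*\alpha\OL$.
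\end{proof}

\subsection{Leading terms}\label{sec-lead}
Suppose some $\delta_s$ is positive. Let $\ell\leq n-2$ be the largest such $s$, and put
$$ j=p^\ell\delta_\ell=v(Z_\ell)-v(F_\ell). $$
Define $m$ by $v(x_\ell)\equiv-rm\pmod q$ and $0\leq m<q$, and put $\Delta=m-p^\ell$. Then $p^{\ell+1}\mid m$, and
\begin{equation}\label{step}
j\equiv r\Delta,\qquad a(N-j)\equiv a(N)-\Delta\pmod q.
\end{equation}
So passing from $N$ to $N-j$ increases the digit $a(N)_{(\ell)}$ by $1$ modulo $p$ and leaves the lower digits unchanged.

Scale by elements of $k^\times$ so that $t$, $F_\ell$ and the $x_s$ with $s>\ell$ have leading coefficient $1$ in some fixed uniformizer of $L$. Give $E_N$ the weight
$$ w(N)=N-r+a(N)_{(\ell)}\,j+\sum_{s<\ell}a(N)_{(s)}M_s, $$
where $M_0\gg\dots\gg M_{\ell-1}\gg0$. Weights add in every nonzero product (\ref{conv}). The {\em leading part} of a nonzero element of $L$ is the sum of its terms of least weight. Set
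$$ \tE_N=\sum_{i=0}^{p-1}\binom{a(N)_{(\ell)}+i}{i}E_{N-ij}. $$
Only the $i$ with $a(N)_{(\ell)}+i<p$ contribute, and they all give terms of weight $w(N)$.

\begin{lemma}\label{lead}
The leading part of $z_N$ is $\tE_N$. If $\OL$ is free over $\ALK$ then, for all $N,N'\geq0$,
\begin{equation}\label{model}
\tE_N*\tE_{N'}\in\sum_{M\geq0}k\,\tE_r*\tE_M .
\end{equation}
In particular $\tE_N*\tE_{N'}=0$ if also $N+N'<r$, and $r\in\scrS(q)$.
\end{lemma}
\begin{proof}
Let $z_N=t^gZ^c$. By the choice of the $M_s$, replacing $Z_s$ by $x_s$ for all $s<\ell$ changes $z_N$ only by terms of weight greater than $w(N)$. Now expand $Z_\ell^{c_{(\ell)}}=(x_\ell-F_\ell)^{c_{(\ell)}}$. The $E_M$ lying in $L_{\ell+1}$ have valuation $M$ and leading coefficient $1$. Hence $t^gF_\ell^i\prod_{s>\ell}x_s^{c_{(s)}}$ is the $E_M$ of the same valuation plus terms of larger index. The leading part of $z_N$ is therefore
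$$\sum_i(-1)^i\binom{c_{(\ell)}}{i}E_{N-ij}=\tE_N.$$

The $\tE_M$ are linearly independent over $k$, so the leading part of any element of $\OL$ is a combination of $\tE_M$ with $M\geq0$. If $\OL$ is free, Lemma \ref{crit} gives $z_N*z_{N'}\in z_r*\OL$. As $\tE_r$ is invertible for $*$, taking leading parts gives (\ref{model}). A nonzero element of the right side of (\ref{model}) has a term of index at least $0$, whereas all terms on the left have index at most $N+N'-r$. The last assertions follow from this and (\ref{conv}).
\end{proof}

\subsection{Sufficient conditions}

\begin{lemma}\label{coarse}
Suppose $r=p^e-1$ with $n/2\leq e<n$, and $\delta_i\leq1$ for all $i\geq s$. Then for every multiple $V$ of $p^e$, the $E_N$ with $p^s\mid N$ and $V\leq N<V+q$ form an $\OK$-basis of $L_s\cap\gP_L^V$.
\end{lemma}
\begin{proof}
If $i\geq e$ then $\delta_i\neq1$, since otherwise $v(x_i)\equiv-p^{i+e}\equiv0\pmod q$. Also $c(N)\equiv N\pmod{p^e}$. So for the $N$ in question,
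$$ v(E_N)\geq N-\sum_{i<e}c(N)_{(i)}p^i=p^e\lfloor N/p^e\rfloor\geq V. $$
The corresponding $z_N$ form a basis of $L_s\cap\gP_L^V$, and the matrix expressing them in terms of the $E_N$ has determinant $1$.
\end{proof}

\begin{lemma}\label{suff}
In each of the three cases of Theorem \ref{main}, $\OL$ is free over $\ALK$.
\end{lemma}
\begin{proof}
In cases (i) and (ii), Lemmas \ref{tower}(ii) and \ref{coarse} show that $E_0,\dots,E_{q-1}$ is a basis of $\OL$. By (\ref{conv}) and Lemma \ref{crit} with $\rho=E_r$, freeness is then equivalent to $r\in\scrS(q)$. This holds for $r=p^e-1$. Indeed, if $N,N'\geq0$ and $N+N'<r$, the residues of $a(N)$ and $a(N')$ modulo $p^e$ are $r-N$ and $r-N'$, whose sum is at least $p^e$.

In case (iii) we have $\ell=0$, $j=3$ and $v(E_N)=w(N)-10$. Moreover $w(2)=0$, and $w(N)\geq5$ for all other $N\geq0$. So if $N,N'\geq0$ both differ from $2$, then $z_N*z_{N'}=z_2*y$ where all terms of $y$ have weight at least $10$. Thus $y\in\OL$, and Lemma \ref{crit} applies with $\rho=z_2$.
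\end{proof}

\subsection{Runs}\label{sec-runs}
In \S\S\ref{sec-runs}--\ref{sec-high} we assume that $\OL$ is free and $\delta>0$. Put
$$ Q=p^{n-1},\qquad h=(p-1)/2. $$
For $s>\ell$ we have $v(x_s)\equiv-rp^s \pmod q$. Hence $m\neq0$, and $m\neq p^s$ for $s>\ell$. Let $p^\kappa$ be the exact power of $p$ dividing $m$, so that $\kappa>\ell$. By Lemma \ref{tower}(i), either
\begin{equation}\label{shape}
\begin{array}{llll}
 &\kappa\leq n-2, & m=p^\kappa+\varphi Q, & 1\leq\varphi\leq p-1,\\
\mbox{or} &\kappa=n-1, & m=\varphi Q, & 2\leq\varphi\leq p-1.
\end{array}
\end{equation}
Put $e=\kappa-\ell$. By (\ref{step}), $p^e$ exactly divides $r+\delta_\ell$. Note also that $r\neq j$.

A {\em run of length $\mu\geq1$} is a sequence $N,N-j,\dots,N-\mu j$ of integers prime to $p$ with $a(N)_{(\ell)}+\mu<p$. It is {\em crossing} if $N>0>N-\mu j$. Since $p\mid N$ exactly when $a(N)_{(0)}=p-1$, every run lies in a run of length
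$$ \mu_0=\begin{cases}p-1&\mbox{if }\ell>0,\\ p-2&\mbox{if }\ell=0.\end{cases} $$

\begin{lemma}\label{norun}
If there is no crossing run, then $\delta_\ell=1$, $r=p^e-1$, $\ell=n-e-1$ and $n\leq2e$.
\end{lemma}
\begin{proof}
We first show that $\delta_\ell=1$ and $e>\ell$. If $\ell=0$ and $j\geq2$, then $N,N-j$ is a crossing run for $N=1$ or $N=2$. If $\ell>0$, it is a crossing run whenever $0<N<j$, $p\nmid N$ and $c(N)_{(\ell)}\neq0$. For $\delta_\ell\geq2$, one of $N=1$ and $N=1+p^\ell$ qualifies. For $\delta_\ell=1$ and $e\leq\ell$, the residue $c$ of $-1/r$ modulo $p^{\ell+1}$ exceeds $p$. The least positive $N$ prime to $p$ with $Nc\geq p^\ell$ then qualifies, because $N=1$ or $Nc<3p^\ell$.

So $\delta_\ell=1$ and $e>\ell$. Put $n'=n-1-\ell\geq e$. By (\ref{step}) and (\ref{shape}), $r(p^e-1)\equiv1\pmod{p^{n'}}$. The residue of $r$ modulo $p^{n'}$ is therefore
$$ r_0=p^{n'}-\sum_{0\leq i<n'/e}p^{ie}>\tfrac34p^{n'}. $$
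Write $r+1=sp^e$, with $p\nmid s$. If $s=1$ then $n'=e$, and the lemma follows. Suppose $s>1$, and write $q=ur+r_1$ with $0<r_1<r$. Then $u<\frac43p^{\ell+1}\leq\frac43p^e$.

Take $N=p^e-1$. Then $a(N)\equiv(s-1)p^e\pmod{p^{e+1}}$, so $a(N)$ and $u+1$ are carry-free. Hence $a(N)$ is also carry-free with
$$ q-1-a(N)-(u+1)=a(r_1-N). $$
Since $r\in\scrS(q)$, we must have $r_1<N$. Now $usp^e=q+u-r_1$, so $u-r_1$ is $0$ or $p^e$. It is not $0$, as $s\nmid q$. Thus
$$ us=p^{n-e}+1,\qquad p^e<u<\tfrac43p^e. $$
This forces $\ell+1=e$ and $r<p^{n'}$, whence $r=r_0$ and $n'>e$. If $n'\leq2e$, then $s=p^{n'-e}-1$ is divisible by $p-1$, which does not divide $p^{n-e}+1$. If $n'>2e$, then $s\equiv-1$ and so $u\equiv-1\pmod{p^e}$, contrary to the bounds on $u$.
\end{proof}

\subsection{The case $\kappa\leq n-2$}\label{sec-low}
Here $\Delta=D+\varphi Q$, where $D=p^\kappa-p^\ell$ is even and $0<D<Q/p$. Call a run $N,\dots,N-\mu j$ {\em straight} if $(a(N)\bmod Q)\geq\mu D$.

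\begin{lemma}\label{parity}
Let $N,\dots,N-\mu j$ be a crossing run. If it is straight, or if $\mu j<r$, then the numbers $a(N-ij)$ for $0\leq i\leq\mu$ all have the same parity.
\end{lemma}
\begin{proof}
Let $N'=\mu j-N>0$ and $\alpha=a(N)_{(\ell)}$. For $p\nmid M$ we have $a(M)+a(-M)=q-2$, and so
$$ E_M*E_{-M}=(-1)^{a(M)}(a(M)+1)E_{-r}. $$
Also $\alpha':=a(N')_{(\ell)}=\mu_0-\alpha-\mu$. The coefficient of $E_{-r}$ in $\tE_N*\tE_{N'}$ is
$$ \sum_{i=0}^\mu\binom{\alpha+i}{i}\binom{\alpha'+\mu-i}{\mu-i}\,(a(N-ij)+1)\,(-1)^{a(N-ij)}. $$
Modulo $p$, the product of the first three factors is $(-1)^{\mu-i}\binom{\mu}{i}$ times a nonzero constant. That constant is $(a(N)+1)\binom{\alpha+\mu}{\mu}$ if $\ell>0$, and $(\alpha+\mu+1)!/(\alpha!\,\mu!)$ if $\ell=0$. So, up to a unit, the coefficient is the $\mu$th difference of the sequence of signs $(-1)^{a(N-ij)}$.

We claim that the coefficient vanishes. If $\mu j<r$, this follows from Lemma \ref{lead}. For a straight run, give $E_M$ the second weight
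$$ (a(M)\bmod Q)+a(M)_{(\ell)}D. $$
This too is additive in (\ref{conv}). Between successive terms $E_M$ and $E_{M-j}$ of any $\tE$, it increases by $Q$ if $(a(M)\bmod Q)<D$, and is otherwise unchanged. Let $\hE_M$ be the part of $\tE_M$ of least second weight. Then $\hE_r=E_r$, so (\ref{model}) shows that $\hE_N*\hE_{N'}$ is a combination of $\hE_M$ with $M\geq0$. None of these involves $E_{-r}$, because $(a(j-r)\bmod Q)=D-2$. On the other hand, the given run and the run $N',\dots,N'-\mu j$ are both straight. So $E_{-r}$ has the same coefficient in $\hE_N*\hE_{N'}$ as in $\tE_N*\tE_{N'}$, and the claim follows.

The claim applies to every crossing subrun. Starting from the one of length $1$ and adjoining one entry at a time, we find that all the signs agree.
\end{proof}

\begin{lemma}\label{low}
If $\kappa\leq n-2$, there is no crossing run.
\end{lemma}
\begin{proof}
Suppose there is one. We contradict Lemma \ref{parity} in each of three cases.

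{\em Case 1: $r>\mu_0j$.} Take a crossing run of length $\mu_0$. Successive values of $a$ along it differ by $\Delta$ or $\Delta-q$. Only one of these is even, and its absolute value exceeds $(2-1/p)Q$. Since $(p-2)(2-1/p)>p$, that difference cannot occur $\mu_0$ times in succession.

{\em Case 2: $\mu_0j\geq Q$.} Choose $0<N<Q$ with $a(N)\equiv(p-1)p^\kappa\pmod Q$. Then $N$ begins a straight crossing run of length $\mu_0$. Along it, $a$ has the parity of its top digit $a_{(n-1)}$. That digit takes at least $p-1>h+1$ distinct values, so both parities occur.

{\em Case 3: $r\leq\mu_0j<Q$.} For $0<l<D$ and $1\leq i\leq p-1$ we have
$$ a(ij-lr)=(iD-l-1)+(i\varphi\bmod p)\,Q, $$
and digit $\ell$ of this number is congruent to $-1-l_{(\ell)}-i$ modulo $p$. A run formed from the integers $ij-lr$ with $l$ fixed is straight, and $i=h$ and $i=h+1$ give opposite parities. It remains to choose $l$ so that these two entries lie in such a run which is crossing.

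If $r>j$, take $l=1$ and $i=\mu_0,\dots,1$. Now let $r<j$. By (\ref{step}), $rD$ is congruent to $j$ modulo $Q$ but not modulo $q$. Hence $rD\geq j+Q>(p-1)j$, and any $l$ with $lr\leq(p-1)j$ satisfies $l<D$.
\begin{itemize}
\item If $\ell>0$, consider the positive $l$ with $p\nmid l$ and $l_{(\ell)}\leq1$. The ratio of two consecutive such integers is at most
$$\max\{3,\ (p^{\ell+1}+1)/(2p^\ell-1)\}\leq p-2.$$
So one of them satisfies $j<lr\leq(p-2)j$. Take $i=p-2,\dots,1$.
\item If $\ell=0$ and $pr\leq(p-1)j$, let $l$ be the least multiple of $p$ exceeding $j/r$. Take $i=p-1,\dots,1$.
\item If $\ell=0$ and $pr>(p-1)j$, take $l=p-1$ and $i=p-1,\dots,2$. Here $2j<lr<(p-1)j$. \qedhere
\end{itemize}
\end{proof}

\subsection{The case $\kappa=n-1$}\label{sec-high}
Put $\psi=p-\varphi$, so that $1\leq\psi\leq p-2$ and
$$ a(N-j)\equiv a(N)+p^\ell+\psi Q\pmod q. $$
Call $(N,N')$ a {\em test pair} if $N,N'\geq0$ and the residues of $a(N)$ and $a(N')$ modulo $Q$ are carry-free. Its {\em height} is $i=a(N)_{(\ell)}+a(N')_{(\ell)}$. Its {\em type} is the pair of top digits $(\tau,\tau')=(a(N)_{(n-1)},a(N')_{(n-1)})$.

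\begin{lemma}\label{tests}
No test pair satisfies any of the following:
\begin{itemize}
\item[(a)] $i\leq h$ and $N+N'<r$;
\item[(b)] $i\leq h$, $\tau\tau'\neq0$ and $N+N'<r+(h+1-i)j$;
\item[(c)] $i\leq p-2$, $\tau=\tau'=\psi$ and $N+N'<r+j$, where $p=5$ or $(p,\psi)=(7,2)$;
\item[(d)] $i=0$, $\tau=\tau'=\varphi$ and $N+N'<r+4j$.
\end{itemize}
\end{lemma}
\begin{proof}
The $\tE_M$ are homogeneous for the grading in which $E_M$ has degree $M-r+a(M)_{(\ell)}j$. Comparing degrees and largest indices, we see that (\ref{model}) involves only $M=N+N'-r-\nu j$ with $0\leq\nu<p-i$.

Apply the $k$-algebra homomorphism $E_M\mapsto\gamma_{a(M)}$. Write $\xi=\gamma_{p^\ell}$ and $\eta_\alpha=\gamma_{(\alpha\bmod p)Q}$, and set
$$ U_\alpha=\sum_{s=0}^{p-1}\frac{\xi^s}{s!}\,\eta_{\alpha+s\psi}. $$
Then $\tE_N$ maps to $\gamma_{a(N)\bmod Q}\,U_\tau$. Cancelling the factors that belong to digits other than $\ell$ and $n-1$, we obtain
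\begin{equation}\label{rel}
\xi^iU_\tau U_{\tau'}=\sum_\nu\lambda_\nu\,\xi^{i+\nu}\,U_0U_{\tau+\tau'+\nu\psi}.
\end{equation}
Here $\lambda_\nu\in k$, and the sum is over $0\leq\nu<p-i$ with $\nu j\leq N+N'-r$.

In the ring $k[Y]/(Y^p-1)$, let $\CT$ denote the coefficient of $Y^0$, and put
$$ C=\tfrac12(Y+Y^{-1}),\qquad\Theta=(Y^\psi+Y^{-\psi})C^\psi. $$
Then $C^p=1$ and
$$\eta_\alpha\eta_\beta=2^{(\alpha+\beta)\bmod p}\,\CT(Y^{\beta-\alpha}C^{\alpha+\beta})\,\eta_{\alpha+\beta}.$$
Comparing coefficients of $\xi^s/s!$ in (\ref{rel}) gives the following identity for $P=X^s$, and hence for every $P\in k[X]$ of degree less than $p$:
\begin{equation}\label{ct}
\CT\big(Y^{\tau'-\tau}C^{\tau+\tau'}P^{(i)}(\Theta)\big)
=\sum_\nu\lambda_\nu\CT\big((YC)^{\tau+\tau'+\nu\psi}P^{(i+\nu)}(\Theta)\big).
\end{equation}
Here $P^{(i)}$ is the $i$th derivative. We have $\Theta-2\equiv\psi(\psi+1)(Y-1)^2$ modulo $(Y-1)^3$, and $\psi(\psi+1)\neq0$ in $k$. So $(\Theta-2)^{h+1}=0$, while $(\Theta-2)^h$ is a nonzero scalar multiple of $1+Y+\dots+Y^{p-1}$.

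In case (a) the sum in (\ref{ct}) is empty, and $P=(X-2)^{h+i}$ gives a contradiction.

In case (b) every $\nu$ satisfies $i+\nu\leq h$. If the largest $\nu$ with $\lambda_\nu\neq0$ were positive, $P=(X-2)^{h+i+\nu}$ would make the left side zero and the right side nonzero. So only $\nu=0$ occurs, and $P=(X-2)^{h+i}$ gives $\lambda_0=1$. The powers $(\Theta-2)^s$ with $0\leq s\leq h$ are linearly independent, so they span the subring fixed by $Y\mapsto Y^{-1}$. We may therefore choose $P$ with
$$ P^{(i)}(\Theta)=C^{-\tau-\tau'}(Y^{\tau+\tau'}+Y^{-\tau-\tau'}). $$
Then (\ref{ct}) reads $\CT(Y^{2\tau'}+Y^{-2\tau})=\CT(Y^{2\tau+2\tau'}+1)$. The left side is $0$, and the right side is $1$ or $2$.

In case (c), write $\eta_\psi^2=A\eta_{2\psi}$ and $\eta_\psi\eta_{2\psi}=B\eta_{3\psi}$. The coefficients of $\xi^i$ and $\xi^{i+1}$ in (\ref{rel}) give $2B=A(1+B)$. For $p=5$ and $\psi=1,2,3$, the pair $(A,B)$ is $(2,3)$, $(1,0)$, $(0,4)$ respectively. For $(p,\psi)=(7,2)$ it is $(6,1)$. The equation fails each time.

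Case (d) is contained in (b) unless $p=5$. For $p=5$, multiplying out gives
$$ U_\varphi^2=\sum_{\nu=0}^4\beta_\nu\frac{\xi^\nu}{\nu!}\,U_0U_{2\varphi+\nu\psi}, $$
where $(\beta_0,\dots,\beta_4)$ is $(1,1,4,2,4)$ for $\varphi=2$ and $(0,2,3,0,2)$ for $\varphi=3,4$. This expression is unique, since the five products begin with distinct powers of $\xi$. As $\beta_4\neq0$, it contradicts (\ref{rel}), in which $\nu\leq3$.
\end{proof}

\begin{lemma}\label{high}
If $\kappa=n-1$ and there is a crossing run, then $q=25$, $r=2$ and $\delta=3$.
\end{lemma}
\begin{proof}
In every other situation we exhibit a test pair forbidden by Lemma \ref{tests}.

{\em Case 1: $r>hj$.} Take a crossing run $N,\dots,N-hj$, and put $N'=hj-N$. Since $a(N')=q-2-a(N-hj)$, this is a test pair of height $\mu_0-h\leq h$. It satisfies (a).

{\em Case 2: $j<r\leq hj$.} Take $N=N'=r-j$, so that $a(N)=p^\ell+\psi Q$. This pair has height $2$ and satisfies (b).

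{\em Case 3: $\delta_\ell\leq r<j$.} Put $l=\lceil j/r\rceil-1$, so that $1\leq l<p^\ell$ and $lr<j$. Let $l'$ be the least integer $\geq l$ whose digits are all at most $h$. Then $l'\leq p^\ell$. We claim that $l$ and $l'$ are carry-free and that $l'\leq2l-1$. This is clear if $l'=l$. Otherwise let $l''$ be the largest integer below $l$ with all digits at most $h$, and suppose that it ends in exactly $s$ digits equal to $h$. Then
$$l'=l''+(p^s+1)/2\leq2l''+1\leq 2l-1.$$
The lowest $s$ digits of $l'$ vanish, and the digits of $l$ in positions $\geq s$ are those of $l''$. The claim follows.

Take $N=r(l+1)-j$ and $N'=r(l'+1)-j$. Then $a(N)=l+p^\ell+\psi Q$, and similarly for $N'$. This is a test pair of type $(\psi,\psi)$ and height $2$ or $3$, with $N+N'\leq r+3lr-2j<r+j$. It satisfies (b) if $p\geq7$, and (c) if $p=5$.

{\em Case 4: $r<\delta_\ell$.} The pair $N=N'=r+Q$ has height $0$ and type $(\tau,\tau)$, where $r\tau\equiv1\pmod p$. Recall that $Q=p^{\ell+e}$ and $p^e\mid r+\delta_\ell$. If $r+\delta_\ell\geq2p^e$ then $Q<j$, and the pair satisfies (b). So assume $r+\delta_\ell=p^e$. Then $\tau=\varphi$ by (\ref{step}). Put
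$$ d=2j-Q=p^\ell(\delta_\ell-r)>0. $$
We have $r+2Q=4j+r-2d<5j$. So the pair satisfies (b) if $p\geq11$, and (d) if $r<2d$. We are left with $p\leq7$ and $r\geq2d$. Note that $Q\geq2r+d\geq5d$, and that subtracting $d$ from $N$ adds $2p^\ell+\psi Q$ to $a(N)$ modulo $q$.

Suppose $e\geq2$. If $r<(h+1)d$, take $N=r+Q$ and $N'=r+Q-pd\geq0$. Then $a(N')=2p^{\ell+1}+\varphi Q$, and (d) holds. If $r\geq(h+1)d$, take $N=N'=r-(h+1)d$. Then $a(N)\equiv p^\ell+p^{\ell+1}+(h+1)\psi Q \pmod q$, and (b) holds with $i=2$.

Finally suppose $e=1$. Then $d\leq r/2<p$ forces $\ell=0$, and $5d\leq Q=p$ forces $d=1$. So $n=2$, $r=h$ and $\delta=h+1$. If $p=7$ then $\psi=2$ and $a(2)=2+2\cdot7$, so $N=N'=2$ satisfies (c). Only $p=5$ remains.
\end{proof}

\subsection{The residue $p^e-1$}\label{sec-up}

\begin{lemma}\label{up}
Suppose that $\OL$ is free over $\ALK$, and that $r=p^e-1$ with $n/2\leq e<n$. If $\delta_{n-e-1}=1$, and $\delta_s=0$ for $s\geq n-e$, then $\delta=1$.
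\end{lemma}
\begin{proof}
We use descending induction. Let $l<n-e-1$, assume that $\delta_s=1$ for $l<s<n-e$, and suppose $\delta_l\neq1$. Then $\delta_l\geq2$ by Lemma \ref{tower}(ii). Scale by powers of $t$ so that $v(Z_s)=p^s$ for $s\geq n-e$, and $v(Z_s)=p^s-p^{s+e}$ for $s<n-e$. Then
$$ v(x_s)=p^s\quad(s\geq n-e),\qquad v(x_s)=-p^{s+e}\quad(l<s<n-e). $$
Put $u=x_{l+e}$ and $f=uF_l\in L_{l+1}$. Then $v(f)<0$, whereas $uZ_l\in\OL$.

Define the {\em level} of a nonzero $z\in L_{l+1}$ to be $p^e\lfloor v(z)/p^e\rfloor$. By Lemma \ref{coarse}, the level of $E_N\in L_{l+1}$ is $p^e\lfloor N/p^e\rfloor$, and the level of $z$ is the least level of its terms. Let $f_0$ be the sum of the terms of $f$ of least level. We shall show that $f_0\in uW_{l+1}$. Then $x_l-f_0/u$ has larger valuation than $x_l$, contrary to the choice of $x_l$.

First consider the variables $x_e,\dots,x_{l+e}$. By Lemma \ref{tower}(i) and (iii), $v(F_l)$ is congruent modulo $p^{l+e+1}$ to $0$ or to a power of $p$. Modulo the same number, the level of $t^gx^c$ is $\sum_{s=e}^{l+e}c_{(s)}p^s$. So in each term of $f_0$, the factor formed by these variables is $u$, or is $ux_s$ for some $e\leq s\leq l+e$.

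The remaining variables of $L_{l+1}$ fall into blocks indexed by $l<s<e$, namely
$$ \begin{array}{lll}
y_s=x_sx_{s+e}, & \mathcal D_s=\partial_s\partial_{s+e} & \mbox{if }s<n-e,\\
y_s=x_s, & \mathcal D_s=\partial_s & \mbox{if }s\geq n-e.
\end{array} $$
Each $y_s$ is integral. It suffices to prove that a term of $f_0$ involving a variable $x_i$ of some block is a $K$-multiple of $ux_i$.

Fix $s$, and write $y=y_s$ and $\mathcal D=\mathcal D_s$. By Lemma \ref{crit}, the element
$$ \rho=\prod_{i\leq l}Z_i^{p-1}\prod_{i>l}x_i^{p-1}
=\prod_{i\leq l}(Z_ix_{i+e})^{p-1}\prod_{l<i<e}y_i^{p-1} $$
generates $\OL$. So $\rho/y=\alpha\rho$ for some $\alpha\in\ALK$. Applying $\prod_{i\leq l}\partial_i^{p-1}$, we see that $\pm\alpha\equiv\mathcal D$ modulo the ideal $(\partial_0,\dots,\partial_l)$. Thus some element of $\ALK$ acts on $L_l$ as $\mathcal D+\partial_l\beta$, with $\beta\in K[G]$. Apply it to the integral elements $uZ_l=ux_l-f$ and $uZ_ly$. We obtain
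\begin{equation}\label{two}
\mathcal Df-\beta(u)\in\OL,\qquad \mathcal D(fy)-f-\beta(uy)\in\OL.
\end{equation}
Here $\beta(u)$ and $\beta(uy)$ involve only monomials dividing $u$ and $uy$ respectively. The coefficient of $u$ in the first, and that of $uy$ in the second, both equal the augmentation $\varepsilon(\beta)$.

If a monomial $E_N\in L_{l+1}$ is divisible by $y$, then $\mathcal D$ takes it to a nonzero multiple of $E_{N-p^s}$, which has the same level. The level of $f_0$ is negative. So the first relation in (\ref{two}) shows that any monomial of $f_0$ divisible by $y$ divides $uy$, and hence is $uy$. This settles the blocks with $y=x_s$.

Now let $y=x_sx_{s+e}$. For $i>l$ we have $x_i^p-\lambda_ix_i\in L_{i+1}$, where $\lambda_i\in K$ and
$$v(\lambda_i/x_i^{p-1})\geq(p-1)p^ib_i\geq p^e.$$
Hence $\partial_i(x_ix^c)=(c_{(i)}+1)x^c$ up to terms of higher level, even when $c_{(i)}=p-1$. Since $\partial_s$ commutes with multiplication by $x_{s+e}$, it follows that, up to terms of higher level,
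$$ \mathcal D(x^cy)-x^c=\big((c_{(s)}+1)(c_{(s+e)}+1)-1\big)x^c. $$
If exactly one of $x_s$ and $x_{s+e}$ occurs in a monomial of $f_0$, this factor is nonzero. By the second relation in (\ref{two}), the monomial then divides $uy$, so it is $ux_s$ or $ux_{s+e}$. Finally, suppose $f_0$ has a term $\lambda t^guy$ with $\lambda\in k^\times$. The coefficient of $t^g$ in $\varepsilon(\beta)$ is $\lambda$ by the first relation, and $3\lambda$ by the second. This is impossible.
\end{proof}

\subsection{Freeness over the associated order}\label{sec-end}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are sufficient by Lemma \ref{suff}. Conversely, suppose that $\OL$ is free. If $\delta=0$, then all $\delta_s$ vanish and $z_N=E_N$ for all $N$. So $r\in\scrS(q)$ by (\ref{conv}) and Lemma \ref{crit}. Let $\delta>0$. If there is a crossing run, Lemmas \ref{low} and \ref{high} give (iii). If there is none, Lemmas \ref{norun} and \ref{up} give (ii).
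\end{proof}

We now justify the statement that $\delta=0$ exactly when there is a Galois scaffold in the sense of \cite[\S2]{BCE}. If $\delta=0$ then $v(E_N)=N$ and, with the original scaling of the $x_s$,
$$\partial_sE_N=c(N)_{(s)}E_{N+p^sb_s}.$$
This is a scaffold of infinite precision. Conversely, a scaffold provides a product $\Psi^{(q-2)}$ of $n(p-1)-1$ elements of the augmentation ideal that takes an element of valuation $b$ to one of valuation congruent to $-b$ modulo $q$ \cite[\S2]{BCE}. The latter element is killed by the square of the augmentation ideal, so it lies in $W$. Its valuation is prime to $p$, and hence $\delta=0$.

\begin{proof}[Proof of Corollary \ref{cor-nec}]
The first assertion follows from (\ref{conv}) and Lemma \ref{crit} if all $\delta_s$ vanish, and from Lemma \ref{lead} otherwise. Neither lemma restricts $p$. The second assertion follows from Theorem \ref{main} and the preceding paragraph.
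\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ex}]
Write the equation as $x^q-x=\beta$. The subextensions of degree $p$ are given by $y^p-y=\omega\beta$ with $\omega\in\F_q^\times$. They all have ramification number $p^e-1$ in the first case, and $2$ in the second. So $L/K$ is totally ramified of degree $q$, with this single ramification number $b$. Also $x\in W$, and $\sigma x-x\in\F_q^\times$ for $\sigma\neq1$.

In the first case $v(x)=-p^e$, so $\delta\leq1$. If $\delta$ were $0$, every nonzero element of $W$ would have valuation congruent modulo $q$ to $0$ or to some $-p^sb$. This fails for $x$, so $\delta=1$. In the second case $v(x)=-5$, while the nonzero elements of $W_1$ have valuation $0$ or $-10$ modulo $25$. So $v(x_0)=-5$ and $\delta=3$. Theorem \ref{main} applies in both cases.
\end{proof}

\end{document}
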